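\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,esint}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sK}{\mathrm{sK}}
\newcommand{\sfm}{\mathrm{sf}}
\newcommand{\ve}{\mathrm v}
\newcommand{\cb}{C_{\mathrm{ball}}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}

\title{Sharp Volume Asymptotics of Geodesic Balls in Hitchin Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
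Let $X$ be a compact Riemann surface of genus $g\ge2$, let $G$ be a complex semisimple group, and put $k=(g-1)\dim G$. In the moduli space of $G$-Higgs bundles of any topological type, singular or not, we prove that
$$
\Vol B(p,R)=\cb\bigl(R^{2k}-2k\langle\beta_p\rangle R^{2k-1}\bigr)+o(R^{2k-1}).
$$
The constant $\cb$ is given by a closed formula in the root data, and $\langle\beta_p\rangle$ is an average of Busemann functions. The resulting error term $O(R^{2k-1})$ is optimal for every $G$. For Higgs bundles with fixed determinant and coprime rank and degree we also determine the coefficient of $R^{2k-2}$, which involves the flat geometry of the Prym varieties.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The moduli space of solutions of Hitchin's equations carries a hyperk\"ahler metric, and it fibres over a vector space with abelian varieties as generic fibres \cite{Hit}. Far out, and away from the singular fibres, the metric approaches the semiflat metric of the fibration. This was predicted in \cite{GMN} and studied in \cite{MSWW,DN,Fred}. For Higgs vector bundles, Mochizuki \cite{Moc} proved exponential convergence along the scaling orbits of any compact subset of the regular locus.

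From this comparison Cao \cite{Cao} deduced that, in rank two and odd degree, geodesic balls have volume
$$
\frac{2^{4g-3}\pi^{9g-9}}{(3g-3)!}\,R^{6g-6}+o(R^{6g-6}).
$$
The argument exhausts the regular locus by compact sets and gives no rate. We replace it by estimates that hold up to the discriminant. They give the leading term, the optimal error and the second term for every semisimple group and topological type. In the coprime case, which includes that of \cite{Cao}, they also give the third term.

Throughout, $X$ has genus $g\ge2$, $G$ is a connected complex semisimple group with maximal compact subgroup $G_c$, and $k:=(g-1)\dim G$.

\begin{definition}
Fix a smooth principal $G_c/Z(G)$-bundle $P$ on $X$. Let $\M$ be the space of solutions $(\bar\partial_E,\Phi)$ of Hitchin's equations on $P$, modulo sections of $P\times_{\mathrm{Ad}}G_c$. This covers every component of the moduli space of polystable $G$-Higgs bundles. For $G=SL_n$ it covers trace-free Higgs bundles with fixed determinant of any degree. The \emph{coprime case} is $G=SL_n$ with degree prime to $n$; then $\M$ is a complete hyperk\"ahler manifold.
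\end{definition}

\begin{definition}
Fix an invariant form $(\,,)$ on $\mathfrak g$ that is positive on $i\mathfrak g_c$; for $SL_n$ take the trace form. As in \cite{Cao}, a variation $(a^{0,1},\phi)$ has squared norm $2\int_X(|a^{0,1}|^2+|\phi|^2)\,dA$, where $i\eta\wedge\bar\eta=|\eta|^2dA$ for $(1,0)$-forms. Let $g_{L^2}$, $\omega$, $\Omega$ be the resulting metric, K\"ahler form and holomorphic symplectic form. The distance $d$ is the infimum of the lengths of piecewise $C^1$ paths of solutions. On smooth $\M$ it is the Riemannian distance. Put
$$
H:=\tfrac12\|\Phi\|^2,\qquad \delta_t(E,\Phi):=(E,t\Phi).
$$
The generator of $\delta_t$ with respect to $\log t$ is $\xi=\nabla H$. The circle generator $K=I\xi$ satisfies $\iota_K\omega=-dH$.
\end{definition}

\begin{definition}
Let $\Hit:\M\to\B=\bigoplus_iH^0(X,K_X^{d_i})$ be the Hitchin map, $\B'$ the complement of the discriminant divisor, $\M':=\Hit^{-1}(\B')$ and $F_b:=\Hit^{-1}(b)$. Functions and forms on $\B$ are also regarded as living on $\M$. If $\lambda_b$ is the multivalued Cartan-valued one-form of eigenvalues, set
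$$
H_0(b):=\int_X|\lambda_b|^2dA,\qquad \rho:=\sqrt{2H_0},\qquad \Sigma:=\M'\cap\{\rho=1\}.
$$
We write $\langle\,\cdot\,\rangle$ for the mean over $\Sigma$ with respect to the density $\iota_\xi dV$.
\end{definition}

\begin{definition}
Put
$$
\V_p(R):=\Vol\{d(p,\cdot)<R\},\quad A(s):=\Vol\{H\le s\},\quad V_H(\eps):=\int_\M e^{-\eps H}dV.
$$
Let $\Lambda_0\subset\Lambda$ be the coroot and coweight lattices, $z:=[\Lambda:\Lambda_0]$, and let $\det$ denote the Gram determinant. With $\alpha$ running over all roots,
\begin{equation}\label{constant}
\cb:=\frac{(4\pi^3)^k}{k!}\,\frac{|Z(G)|^{2g}}{z^{2g-1}}
\left(\frac{\det\Lambda_0\,\prod_\alpha\frac12(\alpha^\vee,\alpha^\vee)}{\prod_i d_i^{\,2d_i-1}}\right)^{g-1}.
\end{equation}
\end{definition}

For $SL_n$ this equals $\frac{(4\pi^3)^k}{k!}\,n^g\prod_{j=2}^nj^{-(2j-1)(g-1)}$ in every degree. For $n=2$ it is Cao's constant.

\begin{theorem}\label{A}
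Let $G$, $P$ and $p\in\M$ be arbitrary. The function $d(p,\cdot)-\rho$ is bounded on $\M'$, the limit
$$
\beta_p(y):=\lim_{t\to\infty}\bigl(d(p,\delta_ty)-t\bigr)
$$
exists for every $y\in\Sigma$, and
\begin{align}
\V_p(R)&=\cb\bigl(R^{2k}-2k\langle\beta_p\rangle R^{2k-1}\bigr)+o(R^{2k-1}),\label{two}\\
A(s)&=2^k\cb\,s^k+O(s^{k-1}),\label{sub}\\
V_H(\eps)&=2^kk!\,\cb\,\eps^{-k}+O(\eps^{1-k}).\label{wt}
\end{align}
If $H(p)=0$, then $\beta_p>0$ everywhere on $\Sigma$.
\end{theorem}

Every $P$ carries a flat connection, so points with $H(p)=0$ exist. Hence the error in $\V_p(R)=\cb R^{2k}+O(R^{2k-1})$ cannot be improved for any $G$ and $P$.

For the next term, let $\Gamma_p\subset\Sigma$ be the set of limits $\lim_{s\to\infty}\delta_{1/s}\gamma(s)$ lying in $\Sigma$, where $\gamma$ is a unit-speed geodesic ray from $p$. For $y\in\Sigma\cap F_b$, let $\kappa_p(y)$ be the distance from $y$ to $\Gamma_p\cap F_b$ in the flat metric of class $[\omega|_{F_b}]$.

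\begin{theorem}\label{B}
In the coprime case, the scale-invariant extension of $\beta_p$ is a locally Lipschitz function on $\B'$, and
\begin{multline*}
\V_p(R)=\cb\Bigl(R^{2k}-2k\langle\beta_p\rangle R^{2k-1}\\
+k\bigl\langle(2k-1)\beta_p^2-|\nabla\beta_p|_{\sK}^2-\kappa_p^2\bigr\rangle R^{2k-2}\Bigr)+o(R^{2k-2}),
\end{multline*}
where $\sK$ refers to the special K\"ahler metric. The function $p\mapsto\langle\beta_p\rangle$ is superharmonic and not constant.
\end{theorem}

Theorem~\ref{A} rests on a uniform bound for $H-H_0$ and on exact fibre integrals, and uses no metric comparison. The homogeneity of the volume form, the Lipschitz property of $\sqrt{2H}$ and the evaluation of the constant through the Prym polarization are ideas taken from \cite{Cao}.

Theorem~\ref{B} requires control of geodesics that linger near the discriminant. We show that $\delta_t$ is almost a homothety at all scales above $\rho^\eps$, and deduce that the angular momentum of a minimizing geodesic is bounded by an integrable function of its direction. This step uses comparison geometry on a complete Ricci-flat manifold. We do not prove the third term when $\M$ is singular.

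\subsection{The regular Hitchin system}

We use the following standard facts \cite{Hit,Fal,DG,DP}. The space $\M$ is connected, $\Hit$ is proper, and $\M'$ is dense and of full measure. Over $\B'$ the cameral cover $c:\widetilde X\to X$ is smooth and simply ramified, $\Phi$ is everywhere regular, and every Higgs bundle is stable with automorphism group $Z(G)$. Thus $\M'$ is hyperk\"ahler of complex dimension $2k$, and $\M'\to\B'$ is a submersion with connected Lagrangian torus fibres. Finally, $\delta_t^*\Omega=t\Omega$, so that $\delta_t^*dV=t^{2k}dV$.

Constants $C,c>0$ may depend on $\M$ and $p$, and may change from line to line.

\section{Radial geometry}

\subsection{The energy gap}

The following estimate is an analogue of Wolf's inequality \cite{Wolf} between the energy of a harmonic map and the norm of its Hopf differential.

\begin{lemma}\label{gap}
There is $c_0$ such that $0\le H-H_0\le c_0$ on $\M$. Moreover $H>H_0$ on $\M'$.
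\end{lemma}

\begin{proof}
By continuity we may work on $\M'$. On each simple ideal the form is a multiple of the Killing form. So it suffices to treat $\theta=\operatorname{ad}\Phi$ on the corresponding summand $\mathcal E$ of $\operatorname{ad}E$, a harmonic bundle of degree zero. Pull it back to $\widetilde X$. There $\theta$ is generically semisimple, and its distinct eigenvalues $\mu_1,\dots,\mu_q$ are sections of $c^*K_X$.

Let $\mathcal E_j$ be the subbundle generically spanned by the first $j$ eigenspaces, with orthogonal projection $\varpi_j$. In the orthogonal splitting of this flag, $\theta$ is block triangular with scalar diagonal blocks. Hence $|\theta|^2$ exceeds the sum of the squared moduli of its eigenvalues by an amount between $0$ and $\sum_j|[\theta,\varpi_j]|^2$.

By the Chern--Weil formula \cite{Sim}, the degree of an invariant subbundle with projection $\varpi$ is a fixed negative multiple of $\int(|\bar\partial\varpi|^2+|[\theta,\varpi]|^2)$. It remains to bound $\deg\mathcal E_j$ from below. The map
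$$
\prod_{i>j}(\theta-\mu_i):\mathcal E\longrightarrow\mathcal E_j\otimes c^*K_X^{q-j}
$$
is generically onto. Its kernel is invariant, so its image has nonnegative degree. Therefore $\deg\mathcal E_j\ge-(q-j)\operatorname{rk}\mathcal E_j\,\deg c^*K_X$, which is independent of the Higgs bundle.

At a branch point $\Phi$ is regular but not semisimple, hence not normal. This gives the strict inequality.
\end{proof}

\subsection{Distance along scaling orbits}

\begin{proposition}\label{busemann}
The function $d(p,\cdot)-\rho$ is bounded on $\M'$, and $\beta_p$ exists on $\Sigma$. If $H(p)=0$, then $\beta_p>0$.
\end{proposition}

\begin{proof}
First, $d(p,\cdot)$ is bounded on compact sets. Indeed, Hitchin's equations in a Coulomb slice are elliptic and polynomial. By Kuranishi's method, their small solutions are the analytic image of a finite-dimensional real analytic set, and they cover a neighbourhood in $\M$. A compact connected subanalytic set has finite inner diameter \cite{Har}. Since $\M$ is connected, the claim follows. In particular $d(p,\cdot)\le C$ on $\{\rho\le1\}$.

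By the definition of $d$, the function $\sqrt{2H}=\|\Phi\|$ is $1$-Lipschitz. Hence $d(p,\cdot)\ge\rho-\sqrt{2H(p)}$. Also $|\xi|^2\le2H$, because $\xi$ is an orthogonal projection of $(0,\Phi)$. For $y\in\Sigma$, Lemma~\ref{gap} bounds the speed of $t\mapsto\delta_ty$ by
$$
\sqrt{1+2c_0/t^2}\le1+c_0/t^2 .
$$
So $d(p,\delta_ty)-t+c_0/t$ is nonincreasing and bounded below. This proves the first two assertions.

Let $H(p)=0$, so that $\beta_p\ge0$, and suppose $\beta_p(y)=0$. Choose paths of solutions of length $t+o(1)$ from $p$ to $\delta_ty$. Let $\Phi_t$ be the final Higgs field, and let $\Phi_t'$ be the first one of norm $1$, at a point $x_t'\in\M$. Then $\|\Phi_t\|=t+o(1)$ and $1+\|\Phi_t-\Phi_t'\|\le t+o(1)$. Squaring gives $\|\Phi_t/t-\Phi_t'\|\to0$.

It follows that the invariant polynomials of $\Phi_t'$ converge in measure to $\Hit(y)$. A limit point of $x_t'$ thus lies in $\M'$ and has $H=H_0=\frac12$. This contradicts Lemma~\ref{gap}.
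\end{proof}

\section{Fibre integrals and the Prym coefficient}

\subsection{The special K\"ahler metric}

Let $g_\ve$ be the flat metric on $F_b$ in the class $[\omega|_{F_b}]$, and let $v$ be its volume. A bar over a function denotes its fibrewise mean for Haar measure. Define
\begin{equation}\label{sk}
\omega_\sK:=\frac1v\,\Hit_*\frac{\omega^{k+1}}{(k+1)!}.
\end{equation}
Part (i) below identifies this with the special K\"ahler form of \cite{Freed}. For vector bundles the potential in (iii) appears in \cite{BH}.

\begin{lemma}\label{fibre}
(i) The metric $g_\sK$ is dual to $g_\ve$ under $\Omega$, and $\overline{|\nabla u|^2}=|\nabla u|^2_\sK$ for functions $u$ on $\B'$.

(ii) The measure $dV$ is the product of the Haar probability measures of the fibres and $v\,\omega_\sK^k/k!$.

(iii) One has $\delta_t^*g_\sK=t^2g_\sK$, $\xi=\nabla^{\sK}H_0$, $|\xi|_\sK=\rho$ and $\omega_\sK=\ddb H_0$.
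\end{lemma}

\begin{proof}
Take linear coordinates $b_i$ on $\B$ and let $Q$ be the Gram matrix of the $db_i$ for $g_{L^2}$. Their Hamiltonian vector fields are translation invariant on each fibre. Since $\Omega$ identifies the tangent and cotangent bundles isometrically, these fields also have Gram matrix $Q$.

In the corresponding flat coordinates, $\omega|_{F_b}$ has matrix $Q$ and $g_\ve$ has matrix $\overline Q$. The metric on the orthogonal complement of the fibre is $Q^{-1}$. The mean of any minor of $Q$ depends only on the cohomology class, so it equals the same minor of $\overline Q$. Thus \eqref{sk} has matrix
$$
\overline{Q^{-1}\det Q}\big/\det\overline Q=\overline Q^{\,-1}.
$$
This proves (i). The density of $dV$ is $\det Q^{-1}\det Q=1$, which gives (ii).

The map $\delta_t$ preserves $[\omega]$, hence $g_\ve$, and multiplies $\Omega$ by $t$. So $\delta_t^*g_\sK=t^2g_\sK$. Contracting \eqref{sk} with $K$ gives $\iota_K\omega_\sK=-d\widetilde H$, where $\widetilde H=v^{-1}\Hit_*(H\omega^k/k!)$. Hence $\xi=\nabla^\sK\widetilde H$ and $\operatorname{Hess}\widetilde H=g_\sK$, so $\widetilde H-\frac12|\xi|^2_\sK$ is constant. By Lemma~\ref{gap}, $H_0-\frac12|\xi|_\sK^2$ is bounded. It is homogeneous of degree two, so it vanishes.
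\end{proof}

\subsection{The volume of a fibre}

\begin{proposition}\label{prym}
One has
$$
v=(4\pi^2)^k\,|Z(G)|^{2g}z^{1-2g}\Bigl(\det\Lambda_0\prod_\alpha\tfrac12(\alpha^\vee,\alpha^\vee)\Bigr)^{g-1}.
$$
\end{proposition}

\begin{proof}
The space $\M'$ is an isometric covering of the corresponding space for $G/Z(G)$, with group $H^1(X,Z(G))$ of order $|Z(G)|^{2g}$. So we may assume that $G$ is adjoint. Both sides are homogeneous in the form on each simple ideal, so we may also assume that the form is integral on $\Lambda$.

Let $W$ be the Weyl group and $\mathcal L=(c_*\Lambda)^W$. For adjoint $G$ the regular centralizer $J$ has connected fibres, and $J=\operatorname{Lie}J/\mathcal L$. The fibre $F_b$ is a torsor under
$$
H^1(X,J)^0=H^1(X,\mathcal L\otimes\mathbb R)/H^1(X,\mathcal L);
$$
see \cite{DG,DP}. Here $H^0(\mathcal L)=0$, the torsion of $H^1(\mathcal L)$ is $H^0(J)=Z(G)=1$, and $H^2(\mathcal L)=\Lambda/\Lambda_0$.

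The Higgs-field part of $\omega$ is equivariantly exact. Hence $[\omega]$ is the Atiyah--Bott class \cite{AB}, obtained by integrating a characteristic class of the universal bundle over $X$. Over $\widetilde X$ the bundle reduces to a Borel subgroup. The associated torus bundle depends affinely on the point of $F_b$, with linear part $c^*$ \cite{DG}. So the period of $\omega$ on $u,u'\in H^1(\mathcal L)$ is
$$
\frac{4\pi^2}{|W|}\int_{\widetilde X}(c^*u\cup c^*u')=4\pi^2\int_X(u\cup u').
$$
Thus $v=(4\pi^2)^k\sqrt N$, where $N$ is the discriminant of the cup product on $H^1(\mathcal L)$.

For a complex with finite cohomology put $\chi=\prod_i|H^i|^{(-1)^i}$. Let $\mathcal C$ be the cone of the map $\mathcal L\to R\mathcal Hom(\mathcal L,\mathbb Z)$ given by the form. By Verdier duality, $\chi(R\Gamma\mathcal C)=(z^2N)^{-1}$. We now compute this number from the stalks.

At an unramified point, $\chi=\det\Lambda$. At a branch point with root $\alpha$, the two stalks are $\Lambda\cap\alpha^\perp$ and $R\mathrm{Hom}(\Lambda/\mathbb Z\alpha^\vee,\mathbb Z)$. The first has covolume $|\alpha|\sqrt{\det\Lambda}$, because $\alpha$ is primitive in $\Lambda^*$. If $\alpha^\vee$ is $q$ times a primitive vector, the second has $H^1$ of order $q$ and $H^0$ of covolume $|\alpha^\vee|/(q\sqrt{\det\Lambda})$. So the stalk of $\mathcal C$ has
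$$
\chi=\det\Lambda\,\frac{|\alpha|}{|\alpha^\vee|}=\frac{2\det\Lambda}{(\alpha^\vee,\alpha^\vee)} .
$$
A Weyl orbit $O$ of roots accounts for $(2g-2)|O|$ branch points. Multiplying over the cells of a triangulation gives
$$
z^2N=\Bigl(\det\Lambda\prod_\alpha\tfrac12(\alpha^\vee,\alpha^\vee)\Bigr)^{2g-2}.
$$
Finally, $\det\Lambda=z^{-2}\det\Lambda_0$.
\end{proof}

\subsection{The volume of the base}

\begin{proposition}\label{exact}
For every $R>0$, $\Vol\{\rho\le R\}=\cb R^{2k}$.
\end{proposition}

\begin{proof}
Map $\mathbb C^k\to\B$ by raising each coordinate to its weight. This map has degree $\prod_id_i^{(2d_i-1)(g-1)}$. The pullback $h$ of $\rho^2$ is continuous, positive away from $0$, and satisfies $h(\zeta w)=|\zeta|^2h(w)$.

Off a divisor, $\frac i2\partial\bar\partial h$ is a K\"ahler cone metric, so $\log h$ is plurisubharmonic. It therefore defines a continuous semipositive metric on $\mathcal O_{\mathbb P^{k-1}}(1)$. Its Monge--Amp\`ere measure has mass one and does not charge divisors \cite{BT}. The cone thus has a K\"ahler quotient of volume $\pi^{k-1}/(k-1)!$, and its unit ball has volume
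$$
\frac{2\pi}{2k}\cdot\frac{\pi^{k-1}}{(k-1)!}=\frac{\pi^k}{k!}.
$$
Divide by the degree and apply Lemma~\ref{fibre}(ii) and Proposition~\ref{prym}.
\end{proof}

\section{Geodesic balls and weighted volumes}

\begin{proof}[Proof of Theorem~\ref{A}]
By homogeneity and Proposition~\ref{exact},
\begin{equation}\label{radial}
\V_p(R)=\cb\langle I_R\rangle,\qquad I_R(y):=\int_{\{t>0:\ d(p,\delta_ty)<R\}}2k\,t^{2k-1}dt .
\end{equation}
By Proposition~\ref{busemann}, the domain of integration lies between $(0,R-C)$ and $(0,R+C)$. For fixed $y$ it lies between the intervals $(0,R-\beta_p(y)\pm o(1))$. So $R^{1-2k}(I_R-R^{2k})$ is uniformly bounded and tends to $-2k\beta_p$. Dominated convergence gives \eqref{two}.

By Lemma~\ref{gap}, $\{H\le s\}$ lies between $\{\rho^2\le2s-2c_0\}$ and $\{\rho^2\le2s\}$. This gives \eqref{sub}. Likewise $e^{-\eps H}=(1+O(\eps))e^{-\eps\rho^2/2}$, which gives \eqref{wt}. The remaining assertions are in Proposition~\ref{busemann}.
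\end{proof}

\section{Metric asymptotics up to the discriminant}

From now on we are in the coprime case, so $\M$ is complete and Ricci-flat. Let $f$ be an equation of the discriminant, of weight $m$. Put $\fd:=|f|/\rho^m$, with $f$ normalized so that $\fd\le\frac12$. The function $\fd$ is scale invariant.

Some power $|f|^{-a}$, $a>0$, is locally integrable on $\M$. By homogeneity and the Bishop--Gromov inequality, for $R\ge2$,
\begin{equation}\label{crude}
\int_{\{\rho\le R\}}\Bigl(\frac{R^m}{|f|}\Bigr)^adV=CR^{2k},\qquad \Vol B(x,1)\ge cR^{-4k}\quad\text{if }\rho(x)\le R.
\end{equation}

\subsection{The Hessian of the Hamiltonian}

Set $S:=\nabla\xi=\operatorname{Hess}H$ and $D:=2H-|\xi|^2\ge0$.

\begin{lemma}\label{hess}
The quantities $|S|$, $D$ and $|(1-S)\xi|$ are bounded on $\M$. In particular $\delta_t$ is $e^{C|\log t|}$-Lipschitz.
\end{lemma}

\begin{proof}
For an endomorphism $\zeta$ write $\zeta^\#=(-\bar\partial\zeta,[\zeta,\Phi])$, and put $\tilde\xi=(0,\Phi)$. The harmonic representative of $\xi$ is $\tilde\xi+\chi^\#$, with $\chi$ Hermitian and trace-free. It is orthogonal to every $\zeta^\#$, and $D=\|\chi^\#\|^2$.

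Let $\chi_1\ge\dots\ge\chi_n$ be the eigenvalues of $\chi$, and put $s_j=\chi_1+\dots+\chi_j$. Where $\chi_j-\chi_{j+1}>1$, the projection $\varpi$ onto the first $j$ eigenvectors is smooth. Take $\zeta=u\varpi$ with $u\ge0$ supported there. In an eigenframe, $[\chi,\Phi]_{ab}=(\chi_a-\chi_b)\Phi_{ab}$, and orthogonality gives
$$
-\operatorname{Re}\int\langle\bar\partial s_j,\bar\partial u\rangle\ge\int u\,(\chi_j-\chi_{j+1}-1)\bigl(|\bar\partial\varpi|^2+|[\varpi,\Phi]|^2\bigr).
$$
So $s_j$ is subharmonic there.

Suppose the gap exceeded $1$ at every maximum of $s_j$. Then $s_j$ would be constant, and $\varpi$ would split the Higgs bundle, contradicting stability. Hence at some maximum we have $2s_j-s_{j-1}-s_{j+1}=\chi_j-\chi_{j+1}\le1$. The numbers $m_j=\max s_j$ therefore satisfy
$$
2m_j-m_{j-1}-m_{j+1}\le1,\qquad m_0=m_n=0 .
$$
Thus $m_j\le j(n-j)/2$, and $\chi$ is uniformly bounded.

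To first order in $\log t$, the map $\delta_t$ multiplies $\Phi$ by $t$ and applies the complex gauge transformation $1+\chi\log t$. Harmonic projection changes the norm of a transported tangent vector only to second order. So $S$ is the compression to harmonic vectors of the self-adjoint operator
$$
\widetilde S(a,\phi)=([\chi,a],\ \phi+[\chi,\phi]),
$$
and it is bounded.

The vector $(1-\widetilde S)\tilde\xi=(0,-[\chi,\Phi])$ has norm at most $\sqrt D$, and its inner product with $\tilde\xi$ is $D$. It follows that
$$
|(1-S)\xi|\le C\sqrt D,\qquad |\xi D|=2|\langle(1-S)\xi,\xi\rangle|\le CD .
$$
Hence $D(\delta_tx)\ge t^{-C}D(x)$ for $t\ge1$. Since $\partial_t(t^{-2}H(\delta_tx))=-t^{-3}D(\delta_tx)$, we have
$$
\int_1^\infty t^{-3}D(\delta_tx)\,dt=(H-H_0)(x)\le c_0 .
$$
So $D$ is bounded.
\end{proof}

\subsection{The semiflat potential}

We use \cite[Section~3, Proposition~3.1]{GTZ}. Over a small ball in $\B'$, with period matrix $Z(b)$ and fibre coordinates $w$ centred on a suitable holomorphic section, $\omega$ differs by an exact $\ddb$-term from
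\begin{equation}\label{betti}
\omega_\ve=\ddb\bigl(\operatorname{Im}w^{T}(\operatorname{Im}Z)^{-1}\operatorname{Im}w\bigr).
\end{equation}
This form is semipositive of rank $k$ and restricts to $g_\ve$ on the fibres. Its kernel, the \emph{horizontal} distribution, is tangent to the sections that are constant in lattice coordinates.

\begin{lemma}\label{potential}
There is a smooth function $\varphi$ on $\M'$, with a zero on every fibre, such that
$$
\omega_\sfm:=\omega-\ddb\varphi=\omega_\sK+\omega_\ve ,
$$
with $\omega_\ve$ locally of the form \eqref{betti}. Moreover $\omega_\sfm^{2k}=\omega^{2k}$, $\delta_t^*\omega_\ve=\omega_\ve$, the field $\xi$ is horizontal, and $|\xi\varphi|\le C$.
\end{lemma}

\begin{proof}
Define $\varphi$ by requiring that $\omega_\sfm$ be flat on each fibre and that
$$
\sum_{j=0}^k\int_{F_b}\varphi\,\omega^j\wedge\omega_\sfm^{k-j}=0 .
$$
Then $\varphi$ is circle invariant and has a zero on each fibre. Applying $\ddb$ to the normalization gives $\Hit_*\omega_\sfm^{k+1}=\Hit_*\omega^{k+1}$.

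Locally $\omega_\sfm-\omega_\ve$ is $\ddb$ of a function that is pluriharmonic on fibres. So it comes from the base, and by \eqref{sk} it equals $\omega_\sK$. Lemma~\ref{fibre}(ii) gives the equality of volume forms.

Since $\mathcal L_\xi\omega=2\ddb H$, the form $\delta_t^*\omega_\ve-\omega_\ve$ comes from the base for the same reason. Both of its terms have rank $k$, so it vanishes.

The circle preserves $\omega_\ve$, so in lattice coordinates it acts by translations. Hence $\iota_K\omega_\sfm=-d(H-\frac12\xi\varphi)$ restricts on each fibre to a form that is both translation invariant and exact. This restriction is zero, so $K$ and $\xi$ are horizontal. Therefore $\iota_K\omega_\sfm=-dH_0$, and $\xi\varphi-2(H-H_0)$ is constant. Lemma~\ref{gap} gives the last bound.
\end{proof}

Let $L(b)$ be the diameter of $(F_b,g_\ve)$. The Harnack inequality on the universal cover, centred at a minimum of $\varphi$, gives
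\begin{equation}\label{osc}
\sup_{F_b}|\varphi|\le CL^2\sup_{F_b}|\Delta_{g_\ve}\varphi| .
\end{equation}

\begin{lemma}\label{poly}
(i) On $\{\frac12\le\rho\le2\}\subset\B'$, $g_\sK$ dominates a multiple of the Euclidean metric. Over Euclidean balls of radius $c\fd$, the metrics $g_\ve$ agree in lattice coordinates up to a factor $2$.

(ii) Where $\rho\ge1$,
$$
L\le C|\log\fd|^C,\qquad |\varphi|\le\fd^{-C}+C\log\rho,\qquad \operatorname{diam}_dF_b\le C\log^C(\rho/\fd).
$$

(iii) For $r\le\rho\,\fd^C$, each point of $\M'$ is the centre of a holomorphically immersed unit ball on which $r^{-2}g_\sfm$ and its inverse are uniformly bounded in $C^4$.
\end{lemma}

\begin{proof}
On the compact set $\{\frac12\le\rho\le2\}\subset\M$ the matrix $Q$ of Lemma~\ref{fibre} is bounded. Its determinant is the squared norm of a holomorphic form whose zeros lie in $\{f=0\}$. By the Nullstellensatz, $\fd^C\le Q\le C$, and the same holds for $\overline Q$. A Euclidean ball of radius $c\fd$ misses the discriminant, so the Schwarz lemma for the period map completes (i).

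On a log resolution of the discriminant, cover the preimage of $\{\rho=1\}$ by finitely many products of discs and punctured discs. Each point lies within Poincar\'e distance $C+C\log|\log\fd|$ of a base point. The period map is Lipschitz into the Siegel space, and $\log L$ is Lipschitz there. This bounds $L$.

At $\rho=1$ we have $g_{L^2}\le\fd^{-C}g_\ve$ on the fibres, so \eqref{osc} gives $|\varphi|\le\fd^{-C}$. The bound on $\xi\varphi$ extends this to $\rho\ge1$.

By Lemma~\ref{hess}, $g_{L^2}\le Ng_\ve$ on $F_b$ with $N=(\rho/\fd)^C$. Rescale both metrics so that $L=1$, and lift the trace $\tau$ of $\omega$ with respect to $g_\ve$ to $\mathbb C^k$. Its mean over the torus is $k$, so its means over balls of radius $2$ are bounded. Lelong's monotonicity formula then gives
$$
r^2\fint_{B(w,r)}\tau\le C\min(1,Nr^2)\qquad(r\le2).
$$
A distance function $u$ satisfies $|du|_{g_\ve}^2\le C\tau$. By the Poincar\'e inequality, its means over $B(w,r)$ and $B(w,r/2)$ differ by at most $C\min(1,\sqrt Nr)$. Summing over dyadic $r$ and undoing the rescaling gives $\operatorname{diam}_dF_b\le CL\log(2+N)$.

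For (iii), first let $\rho=1$. Centre $w$ on the horizontal section through the point, and choose a real symplectic basis with $Z=i\,\mathrm{Id}$ there. By the Schwarz lemma and Cauchy's estimates, the derivatives of $Z$ are bounded by powers of $\fd^{-1}$. The holomorphic matrix $M$ expressing the Hamiltonian fields in the coordinates $w$ satisfies $\overline Q=M(\operatorname{Im}Z)^{-1}M^*$. So $M^{\pm1}$ and their derivatives are bounded in the same way. Hence so are $g_\sfm^{\pm1}$ and their derivatives on $|w|<1$, which gives (iii) after a linear change of coordinates. For general $\rho$, use that $(b,w)\mapsto(\delta_tb,tw)$ multiplies $g_\sfm$ by $t^2$.
\end{proof}

\subsection{Comparison with the semiflat metric}

Savin's theorem \cite{Sav} implies that a solution of
$$
(\omega_0+\ddb u)^{2k}=\omega_0^{2k},\qquad \omega_0+\ddb u>0,
$$
on the unit ball, with $\omega_0$ bounded as in Lemma~\ref{poly}(iii), is small in $C^{2,\alpha}(B_{1/2})$ once it is small enough in $C^0(B_1)$. Schauder theory then gives $\|u\|_{C^3(B_{1/4})}\le C\|u\|_{C^0(B_1)}$. The idea of applying this on the universal cover of a torus fibration is due to Y.~Li \cite{Li}. Let $\Pi$ be the horizontal projection.

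\begin{proposition}\label{good}
There is $\eta>0$ such that, where $\rho\ge C$ and $\fd\ge\rho^{-\eta}$,
$$
|\varphi|+|g_{L^2}-g_\sfm|+|S-\Pi|\le C\rho^{-4}.
$$
\end{proposition}

\begin{proof}
Put $r=\rho^{1/2}$ and take $\eta$ small. On any $g_\sK$-ball of radius $O(r)$ about such a point, $\rho$ and $\fd$ change by a factor $1+o(1)$, by Lemma~\ref{poly}(i). Over this ball we have $|\varphi|\le\rho^{1/4}$ and $L\le\rho^{1/8}$, and charts of radius $r$ exist.

Savin's theorem applies to $r^{-2}\varphi$ and gives $|\nabla^j\varphi|\le Cr^{-j}\sup|\varphi|$ for $j\le3$, where the supremum is over a chart. By \eqref{osc}, the bound on $|\varphi|$ improves by the factor $CL^2r^{-2}\le C\rho^{-3/4}$ when the radius of the ball is decreased by $Cr$. Repeating this a fixed number of times makes $\varphi$ and three derivatives smaller than any prescribed power of $\rho^{-1}$. Finally $2S=g_{L^2}^{-1}\mathcal L_\xi g_{L^2}$ and $2\Pi=g_\sfm^{-1}\mathcal L_\xi g_\sfm$.
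\end{proof}

Near the discriminant we have a comparison in the mean. Let $\mu\ge1$ be the least function with $\mu^{-1}g_\sfm\le g_{L^2}\le\mu g_\sfm$.

\begin{lemma}\label{mean}
If $R\ge3$, $\rho(x)\le R$ and $\log R\le r\le R$, then
$$
\fint_{B(x,r)}(\mu-1)\le \frac{C\sqrt{\log R}}r .
$$
\end{lemma}

\begin{proof}
The orthogonal complement of a fibre is Lagrangian. By Proposition~\ref{good}, the restriction of $\Omega$ to the horizontal distribution has $g_\sfm$-norm $O(t^{-4})$ along a scaling orbit. That norm is homogeneous of degree $-1$, so it vanishes.

By Lemma~\ref{fibre}(i), $\Omega$ is then standard in a $g_\sfm$-unitary frame. Hence the eigenvalues of $g_\sfm$ relative to $g_{L^2}$ come in reciprocal pairs, and
$$
e:=\operatorname{tr}_\omega\omega_\sfm-2k=-\tfrac12\Delta\varphi\ \ge\ \mu+\mu^{-1}-2 .
$$
In particular $\mu-1\le e+\sqrt e$.

Choose $R'=CR$ with $B(x,2r)\subset\{\rho\le R'\}$. Flow a point of this set into the region of Proposition~\ref{good} and use $|\xi\varphi|\le C$. This gives $|\varphi|\le C_1\log(R'^m/|f|)$ on $\{\rho\le R'\}$. Thus
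$$
\psi:=-\varphi-C_1\log(R'^m/|f|)\le0
$$
is subharmonic off the divisor $\{f=0\}$. It extends subharmonically across the divisor, with $\Delta\psi\ge2e$.

Test this against a cutoff function on $B(x,2r)$ whose Laplacian is $O(r^{-2})$ \cite[Theorem~6.33]{CC}. By volume doubling, Jensen's inequality and \eqref{crude},
$$
\fint_{B(x,r)}e\le\frac C{r^2}\fint_{B(x,2r)}\log\frac{R'^m}{|f|}\le\frac{C\log R}{r^2}.\qedhere
$$
\end{proof}

\subsection{Scaling is almost a homothety}

\begin{proposition}\label{homothety}
For each $\eps>0$ there is $C_\eps$ such that, for $R\ge1$, $t\in[\frac14,4]$ and $x,x'\in\{\rho\le R\}$,
$$
|d(\delta_tx,\delta_tx')-t\,d(x,x')|\le\eps\,d(x,x')+C_\eps R^\eps .
$$
\end{proposition}

\begin{proof}
It suffices to prove the upper bound, since we can apply it to $1/t$. By Lemma~\ref{hess} we may take $R$ large, and we may take $\eps<1$. Put $r=R^\eps$ and cut a minimizing geodesic into pieces of length $r$ and one shorter piece. We are reduced to proving $d(\delta_tx,\delta_tx')\le(t+\eps)r$ when $d(x,x')=r$ and $\rho(x)\le CR$.

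Let $B=B(x,10r)$ and $E=\{\rho\le C'R,\ |f|<R^{-N}\}$, with $C'$ so large that $B\subset\{\rho\le C'R\}$. By \eqref{crude}, $\Vol E$ is smaller than any prescribed power of $R^{-1}$ when $N$ is large. By Lemma~\ref{poly}(ii), the fibres meeting $B\setminus E$ and their images under $\delta_t$ have diameter $o(r)$.

Put $w=d(\delta_tx,\cdot)$ and $u=\overline w\circ\delta_t$. Then $u=w\circ\delta_t+o(r)$ on $B\setminus E$. Horizontal transport preserves Haar measure, so $|\nabla u|_\sK\le t\,\overline{(\mu\circ\delta_t)^{1/2}}$. Consequently
$$
|\nabla u|-t\le\frac t2\Bigl((\mu-1)+\overline{(\mu\circ\delta_t-1)}\Bigr).
$$
The fibres through $B\setminus E$ lie in $B(x,11r)$. The image of this ball under $\delta_t$ lies in a ball of comparable radius and volume. By Lemma~\ref{mean}, the right side has integral $o(\Vol B)$ over $B\setminus E$.

On $E$, Lemma~\ref{fibre}(i), the Cauchy--Schwarz inequality and Lemma~\ref{mean} give
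$$
\int_E|\nabla u|\le t\int_E(\mu\circ\delta_t)^{1/2}\le R^C(\Vol E)^{1/2}=o(\Vol B).
$$
Thus $\fint_B(|\nabla u|-t)_+\to0$ as $R\to\infty$.

Fix a small $\eps'>0$. Almost every minimizing geodesic avoids the divisor $\{f=0\}$. The segment inequality \cite[Theorem~2.11]{CC} therefore yields points $x_1\in B(x,\eps'r)\setminus E$ and $x_1'\in B(x',\eps'r)\setminus E$ with
$$
|u(x_1)-u(x_1')|\le t\,d(x_1,x_1')+o(r).
$$
Since $w\circ\delta_t$ is $C$-Lipschitz, we get $d(\delta_tx,\delta_tx')\le(t+C\eps')r+o(r)$.
\end{proof}

\section{The third term}

\subsection{Angular momentum of minimizing geodesics}

Let $\gamma:[0,T]\to\M$ be a unit-speed minimizing geodesic from $p$. Then $\rho(\gamma(s))=s+O(1)$. Define
$$
Y:=s\dot\gamma-\xi,\qquad \ell:=|Y| .
$$
We have
\begin{equation}\label{ode}
\nabla_{\dot\gamma}Y=(1-S)\dot\gamma=s^{-1}(1-S)(Y+\xi).
\end{equation}
By Lemma~\ref{hess}, $1+\ell$ changes by a bounded factor on each interval $[s,2s]$. For any curve $c(s)$ there is the identity
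\begin{equation}\label{action}
|\dot c|^2=|\dot c-\xi/s|^2+\frac D{s^2}+\frac d{ds}\frac{2H}s .
\end{equation}

\begin{lemma}\label{subpoly}
For every $\eps>0$, $\ell(s)\le C_\eps(1+s)^\eps$, uniformly in $\gamma$.
\end{lemma}

\begin{proof}
Let $a(t)$ be the root mean square of $\ell$ on $[t,2t]$ for the measure $ds/s^2$. Fix $t\ge1$ with $4t\le T$, and write $a_1=a(t)$, $a_2=a(2t)$. For $s\in[t,4t]$ put
$$
\tau=s/t,\qquad \sigma=1-1/\tau\in[0,\tfrac34],\qquad x(\sigma)=\delta_{1/\tau}\gamma(s),\qquad g_\tau=\tau^{-2}\delta_\tau^*g_{L^2}.
$$
Then $|dx/d\sigma|_{g_\tau}=\ell$. By \eqref{action} and the bound on $D$, the curve $x$ minimizes $\int|dx/d\sigma|^2_{g_\tau}d\sigma$ with fixed endpoints, up to an additive constant. The value of this integral is $\frac12a_1^2+\frac14a_2^2$.

Cut $[0,\frac34]$ into about $1/\eps$ equal intervals. On each of them $g_\tau$ varies by a factor $1+C\eps$, by Lemma~\ref{hess}. Its distance function is compared with $d$ in Proposition~\ref{homothety}. Writing $d_0=d(x(0),x(\frac34))$, we get
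$$
d_0\le(1+C\eps)\bigl(\tfrac12a_1+\tfrac14a_2\bigr)+C_\eps t^\eps .
$$
For a competitor, take equally spaced points on a $d$-geodesic between the endpoints, and join consecutive ones by $g_\tau$-geodesics. This gives
$$
\tfrac12a_1^2+\tfrac14a_2^2\le\tfrac43\bigl((1+C\eps)d_0+C_\eps t^\eps\bigr)^2 .
$$
Now
$$
\tfrac12a_1^2+\tfrac14a_2^2-\tfrac43\bigl(\tfrac12a_1+\tfrac14a_2\bigr)^2=\tfrac16(a_1-a_2)^2 .
$$
The two inequalities therefore imply $a(2t)\le(1+C\sqrt\eps)\,a(t)+C_\eps t^\eps$. Iterate, and recall that $1+\ell$ is comparable to $1+a$.
\end{proof}

Write $y(s)=\delta_{1/s}\gamma(s)$. In a local horizontal trivialization $y=(b,\vartheta)$, where $b$ is the base point and $\vartheta$ is the torus coordinate.

\begin{lemma}\label{bounded}
Suppose $\gamma(T)\in\M'$, and let $\fd$ and $L$ be evaluated at $\gamma(T)$. Then $\ell\le C_\eps\fd^{-\eps}$ on $[0,T]$ for every $\eps>0$. There is $s_0=C\fd^{-C}$ such that $|\dot b|_\sK\le C\ell/s^2$ on $[s_0,T]$, and
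\begin{equation}\label{vertical}
\int_s^{s'}|\dot\vartheta|\le CL\sqrt{s'/T}+C/s\qquad(s_0\le s\le T/2,\ \ s\le s'\le T).
\end{equation}
\end{lemma}

\begin{proof}
In the region of Proposition~\ref{good} we have $s^2|\dot b|_\sK=|\Pi Y|_\sfm\le C\ell\le Cs^{1/2}$. Run backwards from $T$. By Lemma~\ref{poly}(i), as long as $\gamma$ stays in that region, $b(s)$ is within Euclidean distance $Cs^{-1/2}$ of $b(T)$. By continuity, for a suitable $s_0$ the curve $\gamma|_{[s_0,T]}$ does stay in the region, and $b(s)$ stays within $c\fd$ of $b(T)$.

On $[s,T]$, compare $\gamma$ with the curve that has the same $b$ and whose $\vartheta$ moves along a shortest line between the same endpoints. Since $\xi$ is horizontal, the two curves have the same horizontal energy for $g_\sfm$. Replacing $g_{L^2}$ by $g_\sfm$ changes their energies by $O(s^{-3})$. Hence
$$
\int_s^T|\dot\vartheta|^2\le CL^2/T+Cs^{-3}\qquad(s_0\le s\le T/2).
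$$
The Cauchy--Schwarz inequality on dyadic intervals gives \eqref{vertical}.

By \eqref{ode} and Proposition~\ref{good}, $|\dot\ell|\le C|\dot\vartheta|+Cs^{-4}$. So $\ell\le\max_{s\le2s_0}\ell(s)+CL+C$. Lemmas~\ref{subpoly} and~\ref{poly}(ii) finish the proof.
\end{proof}

\subsection{Expansion of the distance}

For $y\in\M'$ with $\frac12\le\rho(y)\le2$, put
$$
U(y,t):=\frac{d(p,\delta_ty)^2-t^2\rho(y)^2}t,\qquad U_\infty:=\lim_{t\to\infty}U=2\rho\beta_p .
$$
Write $d=d(p,\cdot)$. The first variation formula gives, almost everywhere,
$$
|\nabla(d^2-2H)|=2\ell,\qquad \frac\partial{\partial t}\,\frac{(d^2-2H)(\delta_ty)}t=\frac{D-\ell^2}{t^2},
$$
where $\ell$ is evaluated at the end of a minimizing geodesic. The second identity and Lemmas~\ref{gap}, \ref{hess} and~\ref{bounded} give
\begin{equation}\label{dom}
|U(y,t)-U_\infty(y)|\le C_\eps\fd^{-\eps}/t\qquad(t\ge1).
\end{equation}
The first identity and Proposition~\ref{good} give, locally uniformly,
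$$
|U(y,t)-U(y',t)|\le C\bigl(|\Hit(y)-\Hit(y')|+1/t\bigr).
$$
So $U_\infty$ and $\beta_p$ are locally Lipschitz functions on $\B'$.

\begin{proposition}\label{third}
Let $y\in\Sigma$, and suppose that $\beta_p$ is differentiable at $b=\Hit(y)$. Then, as $T\to\infty$,
$$
d(p,\delta_Ty)=T+\beta_p(b)+\frac{|\nabla\beta_p(b)|_\sK^2+\kappa_p(y)^2}{2T}+o(1/T).
$$
\end{proposition}

\begin{proof}
Constants may now depend on $b$. Write $y=(b,\vartheta)$ and $\nu_0=\frac12\nabla U_\infty(b)$, so that $|\nu_0|^2=\beta_p^2+|\nabla\beta_p|_\sK^2$. We must show that
$$
T\bigl(U(y,T)-U_\infty(b)\bigr)\longrightarrow|\nu_0|^2+\kappa_p(y)^2 .
$$

For any curve $c$ on $[s,t]$ we have $d(p,c(t))^2/t\le d(p,c(s))^2/s+\int_s^t|\dot c|^2$. Let $c(\tau)=\delta_\tau y(\tau)$ have bounded speed, with $y(\tau)$ near $F_b$. Proposition~\ref{good} and the analogue of \eqref{action} for $g_\sfm$ give
\begin{equation}\label{dp}
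U(y(t),t)\le U(y(s),s)+\int_s^t\bigl(\tau^2|\dot b|^2+|\dot\vartheta|^2\bigr)d\tau+O(s^{-3}).
\end{equation}
Equality holds, up to the error term, for a constant-speed minimizing geodesic that leaves $p$ at time $0$. For given endpoints, the least value of $\int_s^t\tau^2|\dot b|^2$ is their squared distance divided by $1/s-1/t$.

Put $s=\sqrt T$. Consider points $y'=(b',\vartheta')$ with $b'=\exp_b(-\nu/s)$, where $y'$ may depend on $T$ and $\nu$ is bounded. Set
$$
q_T:=T\bigl(U(y',s)+|\nu|^2/s-U_\infty(b)\bigr).
$$
Apply \eqref{dp} with $t=\infty$, constant $\vartheta$, and endpoint $\exp_b(\zeta/T)$. This gives $2\langle\nu_0-\nu,\zeta\rangle\le q_T+o(1)$ for each fixed $\zeta$. Hence
\begin{equation}\label{q}
\liminf q_T\ge0,\qquad\text{and $\nu\to\nu_0$ if $q_T$ is bounded above.}
\end{equation}
Next apply \eqref{dp} with $t=T$ and endpoint $y$. Since $s^{-2}/(1/s-1/T)=1/s+1/T+o(1/T)$, we get
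\begin{equation}\label{cmp}
T\bigl(U(y,T)-U_\infty(b)\bigr)\le q_T+|\nu|^2+\dist(\vartheta',\vartheta)^2+o(1),
\end{equation}
where $\dist$ is the flat distance in $F_b$.

\emph{Upper bound.} Take a ray with limit $\vartheta_\infty\in\Gamma_p\cap F_b$, and let $y'=y(s)$ on this ray. By Lemma~\ref{bounded}, $\nu$ is bounded. The equality case of \eqref{dp}, with $t=\infty$, gives $q_T\le o(1)$. By \eqref{q} and \eqref{cmp}, the upper limit is at most $|\nu_0|^2+\dist(\vartheta_\infty,\vartheta)^2$.

\emph{Lower bound.} Let $y'=y(s)$ on a minimizing geodesic from $p$ to $\delta_Ty$, parametrized on $[0,T]$. Its speed is $1+O(1/T)$, so Lemma~\ref{bounded} applies and $\nu$ is bounded. By the equality case of \eqref{dp}, \eqref{cmp} is now an equality. Its left side is bounded by \eqref{dom}, so \eqref{q} gives $\nu\to\nu_0$.

Any sequence of these geodesics has a subsequence converging to a ray. For $s_0\le\tau\le s$, Lemma~\ref{bounded} gives
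$$
|b(\tau)-b|\le C/\tau,\qquad \dist(\vartheta(\tau),\vartheta')\le CT^{-1/4}+C/\tau .
$$
So the ray has a limit in $F_b$, and $\vartheta'$ converges to this limit. Thus $\Gamma_p\cap F_b\neq\varnothing$, and the lower limit is at least $|\nu_0|^2+\kappa_p(y)^2$.
\end{proof}

\subsection{Expansion of the volume}

\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{dom}, $|d(p,\delta_ty)-t-\beta_p(y)|\le C_\eps\fd^{-\eps}/t$ for $y\in\Sigma$ and $t\ge C$. With $I_R$ as in \eqref{radial}, the function
$$
R^{2-2k}\bigl(I_R-(R-\beta_p)^{2k}\bigr)
$$
is therefore bounded by $C_\eps\fd^{-\eps}$. This bound is integrable for $\eps\le a$, by \eqref{crude}. By Rademacher's theorem and Proposition~\ref{third}, the function converges almost everywhere to $-k(|\nabla\beta_p|_\sK^2+\kappa_p^2)$. Dominated convergence and the binomial expansion of $(R-\beta_p)^{2k}$ give the formula.

For fixed $y$, the function $u_y(p)=\beta_p(y)$ is a locally uniform limit of normalized distance functions from points going to infinity. So it is superharmonic by Laplacian comparison, and $|\nabla u_y|=1$ almost everywhere. Hence $p\mapsto\langle\beta_p\rangle$ is superharmonic.

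If it were constant, almost every $u_y$ would be harmonic. By Bochner's formula such a $u_y$ has parallel gradient, so it is pluriharmonic. It is then constant on fibres, and it descends to a pluriharmonic function on $\B$ of growth $O(\rho)$. All weights of $\B$ are at least $2$, so this function is constant. This contradicts $|\nabla u_y|=1$.
\end{proof}

\end{document}
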